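\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{\textbf{On The Independence Number Of Flag Polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chudnovsky and Nevo raised the problem of finding the largest independence number of a flag $(d-1)$-sphere with $n$ vertices. We prove that for boundaries of polytopes the answer is $n-\Theta(\sqrt n)$ for every $d\geq4$, and $n-(\sqrt2+o(1))\sqrt n$ for every $d\geq8$. We also prove the corresponding result for polytopes whose missing faces have at most $k$ vertices.
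\end{abstract}
\maketitle

\section{Introduction}
Let $\Delta$ be a simplicial $(d-1)$-sphere with $n$ vertices, and let $\alpha(\Delta)$ be the largest size of an independent set in the graph of $\Delta$. In 1964, Klee proved that deleting $N>d$ vertices from the graph of a $d$-polytope leaves at most as many components as the largest number of facets of a $d$-polytope with $N$ vertices \cite{klee}. Together with the Upper Bound Theorem \cite{mcmullen}, this gives
\begin{equation}\label{eq:klee}
\alpha(\Delta)\leq n-\Omega\big(n^{1/\lfloor d/2\rfloor}\big)
\end{equation}
when $\Delta$ is the boundary of a polytope. The order of the bound is attained by subdividing every facet of a cyclic polytope.

This construction produces large missing faces. A complex is \emph{flag} if all its missing faces have two vertices, and Chudnovsky and Nevo considered the following problem.

\begin{prob}[\cite{chudnovsky}]\label{prob}{\ \\}
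How large can $\alpha(\Delta)$ be if $\Delta$ is a flag $(d-1)$-sphere with $n$ vertices?
\end{prob}

They conjectured that the answer is $\lfloor n/2\rfloor-d+2$ (see Conjecture 4.1 of \cite{chudnovsky}) and proved this for $d=3$. Shah \cite{shah} disproved the conjecture for every $d\geq4$. Starting from neighborly cubical spheres, he constructed flag spheres with
$$\alpha(\Delta)\geq n-O\big(n/(\log n)^{\lfloor d/2\rfloor-1}\big).$$
Independence numbers of simplicial spheres are studied further by De Loera, Fang, Lu, Wei and Zheng \cite{deloera}. Subdividing edges in a join of two cycles already gives flag polytopes with $\alpha(\Delta)\geq n-4\sqrt n-O(1)$. We record this elementary construction in Proposition \ref{cycles} and claim no novelty for it. It matches the order of \eqref{eq:klee} only for $d=4$ and $d=5$. For larger $d$ we know of no published improvement of the exponent in \eqref{eq:klee} for flag polytopes.

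We determine the order of $n-\alpha(\Delta)$ in Problem \ref{prob} for polytopes of every dimension $d\geq4$. It does not depend on $d$. Every flag polytope of dimension at least $3$ satisfies
$$\alpha(\Delta)<n-\sqrt{2n}+\tfrac12,$$
and the constant $\sqrt2$ is best possible for each fixed $d\geq8$. More generally, suppose that the missing faces have at most $k$ vertices, a condition studied by Nevo \cite{nevo}. Then the least value of $n-\alpha(\Delta)$ has order $n^{1/\min\{k,\lfloor d/2\rfloor\}}$, and it is asymptotic to $(k!\,n)^{1/k}$ when $d\geq4k$. Our upper bound uses convexity, so we do not settle Problem \ref{prob} for spheres that are not polytopal. For flag polytopes with $4\leq d\leq7$ we find the order but not the constant.

Section 2 collects the facts about stellar subdivisions that we need. In Section 3, we show that the homology left after deleting a set of vertices from a simplicial polytope is controlled by the missing faces inside that set. This gives the upper bounds. In Section 4, we construct polytopes that attain them asymptotically and prove the main result, Theorem \ref{main}.

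\section{Background}
All simplicial complexes are finite, and a face is identified with its set of vertices. Let $\Delta$ be a complex with vertex set $V$. For $U\subseteq V$, we write $\Delta_U$ for the subcomplex induced on $U$, and $\Delta-U$ for $\Delta_{V\setminus U}$. A \emph{missing face} of $\Delta$ is a minimal subset of $V$ that is not a face. We set
$$m(U)=\big|\{F\subseteq U:~F\text{ is a missing face of }\Delta\}\big|.$$
Homology is reduced and has coefficients in a fixed field, and $\widetilde\beta_i$ is the dimension of $\widetilde H_i$.

A \emph{polytopal} $(d-1)$-sphere is the boundary complex of a simplicial $d$-polytope. For $k\geq2$, let $\mathcal P(d,k)$ be the class of polytopal $(d-1)$-spheres in which every missing face has at most $k$ vertices. So $\mathcal P(d,2)$ consists of the boundaries of flag $d$-polytopes. Let
$$\alpha_k(d,n)=\max\{\alpha(\Delta):~\Delta\in\mathcal P(d,k)\text{ has }n\text{ vertices}\}.$$
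In all asymptotic statements, $d$ and $k$ are fixed.

The join of two polytopal spheres is the boundary of the free sum of the two polytopes, and its missing faces are those of the two factors. In particular, the suspension of a member of $\mathcal P(d,k)$ belongs to $\mathcal P(d+1,k)$. It has two more vertices, and independent sets remain independent in it.

\begin{defn}
Let $\sigma$ be a face of $\Delta$ with $|\sigma|\geq2$, and let $z$ be a new vertex. The \emph{stellar subdivision} of $\Delta$ at $\sigma$ is
$$\sd_\sigma\Delta=\{\tau\in\Delta:~\sigma\not\subseteq\tau\}\cup\{\tau\cup\{z\}:~\sigma\not\subseteq\tau,~\tau\cup\sigma\in\Delta\}.$$
We refer to this operation as \emph{subdividing} $\sigma$.
\end{defn}

A stellar subdivision of a polytopal sphere is polytopal (see \cite{ewald}). We will use two immediate consequences of the definition. First, a set of old vertices that is not a face of $\Delta$ is not a face of $\sd_\sigma\Delta$. Second, if $\sigma\subseteq U$, then the subcomplex of $\sd_\sigma\Delta$ induced on $U\cup\{z\}$ is $\sd_\sigma(\Delta_U)$.

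The next lemma describes the new missing faces. For edge subdivisions, compare \cite{lutz}.

\begin{lem}\label{missing}
Every missing face of $\sd_\sigma\Delta$ is of one of the following types:
\begin{itemize}
  \item[(a)] the set $\sigma$;
  \item[(b)] a missing face of $\Delta$;
  \item[(c)] a set $G\cup\{z\}$, where $G$ is minimal with the property $G\cup\sigma\notin\Delta$, and $G=F\setminus\sigma$ for a missing face $F$ of $\Delta$ that meets $\sigma$.
\end{itemize}
In particular, if $\Delta\in\mathcal P(d,k)$ and $|\sigma|\leq k$, then $\sd_\sigma\Delta\in\mathcal P(d,k)$.
\end{lem}

\begin{proof}
Consider a missing face that does not contain $z$. If it contains the non-face $\sigma$, then it equals $\sigma$. Otherwise it is a missing face of $\Delta$.

Now let $G\cup\{z\}$ be a missing face, with $z\notin G$. Since $G\in\sd_\sigma\Delta$, we have $G\in\Delta$ and $\sigma\not\subseteq G$. So $G\cup\sigma\notin\Delta$, while $G'\cup\sigma\in\Delta$ for every $G'\subsetneq G$. Choose a missing face $F\subseteq G\cup\sigma$ of $\Delta$. Then $F\setminus\sigma\subseteq G$ and $(F\setminus\sigma)\cup\sigma\notin\Delta$, so $F\setminus\sigma=G$. Since $G\in\Delta$, we have $F\neq G$. Thus $F$ meets $\sigma$, and $|G\cup\{z\}|\leq|F|$.
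\end{proof}

\begin{lem}\label{independent}
Let $\sigma_1,\dots,\sigma_t$ be faces of $\Delta$, each with at least two vertices, such that $\sigma_i\cup\sigma_j\notin\Delta$ for all $i\neq j$. Then these faces can be subdivided one after another, and the new vertices $z_1,\dots,z_t$ form an independent set.
\end{lem}

\begin{proof}
No $\sigma_j$ contains another $\sigma_i$, so $\sigma_j$ is still a face when its turn comes. Let $i<j$. Since $\sigma_i\cup\sigma_j$ is not a face, the set $\sigma_j\cup\{z_i\}$ is not a face when $z_i$ is created, and it never becomes one. Hence $z_j$ is not adjacent to $z_i$.
\end{proof}

These two lemmas give a first family of spheres with large independent sets.

\begin{prop}\label{cycles}
Let $2\leq\ell\leq d/2$, $s\geq2$ and $0\leq t\leq s^\ell$. There is a sphere in $\mathcal P(d,\ell)$ that has an independent set of size $t$ and exactly $2\ell s+2(d-2\ell)$ other vertices. Consequently,
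$$n-\alpha_\ell(d,n)\leq2\ell\,n^{1/\ell}+O(1).$$
\end{prop}

\begin{proof}
The join of $\ell$ cycles of length $2s$ belongs to $\mathcal P(2\ell,2)$. Mark every second vertex of each cycle. There are $s^\ell$ faces that consist of one marked vertex from each cycle, and the union of two of them is not a face. Subdivide $t$ of these faces and suspend $d-2\ell$ times. Lemmas \ref{missing} and \ref{independent} give the first assertion. For the second, let $n$ be large and take $s=\lceil n^{1/\ell}\rceil$ and $t=n-2\ell s-2(d-2\ell)$.
\end{proof}

\section{Deleting vertices from a polytope with small missing faces}
In this section $\Delta$ is the boundary complex of a simplicial $d$-polytope $P$ with vertex set $V$. As in Klee's theorem \cite{klee}, we compare $P$ with the convex hull of the deleted vertices. The difference is that we count missing faces of $\Delta$ rather than facets of this hull. A related idea in toric geometry is that the missing faces give generators of the Mori cone (see \cite{batyrev,cox}).

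\begin{thm}\label{nerve}
Let $U\subsetneq V$ with $|U|>d$. Then $\Delta-U$ has the homology of a simplicial complex with at most $m(U)$ vertices. In particular, $\Delta-U$ has at most $m(U)$ connected components. Moreover, $\widetilde\beta_i(\Delta-U)=O(|U|^{\lfloor d/2\rfloor})$ for all $i$.
\end{thm}

\begin{proof}
Since $P$ is simplicial, a small perturbation of its vertices does not change $\Delta$. So we may assume that the vertices are in general position. Then $Q=\conv(U)$ is a simplicial $d$-polytope with vertex set $U$. Let $\Gamma$ be its boundary complex.

If a face of $P$ has all its vertices in $U$, then a hyperplane that cuts it out of $P$ also cuts it out of $Q$. So $\Delta_U$ is a subcomplex of both spheres $\Delta$ and $\Gamma$. It is a proper subcomplex of $\Delta$, so $\widetilde H_{d-1}(\Delta_U)=0$, and therefore $\Delta_U\neq\Gamma$. Write $\|\cdot\|$ for geometric realization. The space $\|\Delta\|\setminus\|\Delta_U\|$ deformation retracts onto $\|\Delta-U\|$. Applying Alexander duality \cite[Section 3.3]{hatcher} in each of the two spheres, we get
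\begin{equation}\label{eq:duality}
\widetilde H_i(\Delta-U)\cong\widetilde H^{d-2-i}(\Delta_U)\cong\widetilde H_i(X),\qquad\text{where }X=\|\Gamma\|\setminus\|\Delta_U\|.
\end{equation}

For a nonempty face $F\in\Gamma$, let $O_F$ be its open star, that is, the union of the relative interiors of the faces of $\Gamma$ that contain $F$. This is a contractible open subset of $\|\Gamma\|$. Let $F_1,\dots,F_m$ be the missing faces of $\Delta$ that are faces of $\Gamma$. They are subsets of $U$, so $m\leq m(U)$. A face of $\Gamma$ lies outside $\Delta_U$ if and only if it contains some $F_j$. Therefore
$$X=O_{F_1}\cup\dots\cup O_{F_m}.$$
Let $\emptyset\neq J\subseteq\{1,\dots,m\}$ and $F=\bigcup_{j\in J}F_j$. Then $\bigcap_{j\in J}O_{F_j}$ equals $O_F$ if $F\in\Gamma$, and is empty otherwise. So every nonempty intersection in this open cover is contractible. By the nerve theorem \cite[Corollary 4G.3]{hatcher}, $X$ is homotopy equivalent to a simplicial complex with $m$ vertices. Together with \eqref{eq:duality}, this proves the first two assertions.

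By \eqref{eq:duality}, $\widetilde\beta_i(\Delta-U)$ is at most the number of faces of $\Delta_U$, and hence at most the number of faces of $\Gamma$. The last assertion follows from the Upper Bound Theorem \cite{mcmullen}.
\end{proof}

\begin{cor}\label{flagupper}
Let $d\geq3$ and let $\Delta\in\mathcal P(d,2)$ have $n$ vertices. Then $N=n-\alpha(\Delta)$ satisfies $n\leq\binom{N+1}{2}$. In particular, $\alpha(\Delta)<n-\sqrt{2n}+\frac12$.
\end{cor}

\begin{proof}
Let $U$ be the complement of a largest independent set. Every vertex has degree at least $d$. If a vertex had degree $d$, then its link would be the boundary of a simplex, and the vertex together with its neighbors would form a clique of size $d+1$. This is impossible in a flag complex of dimension $d-1$. So $N=|U|>d$. The complex $\Delta-U$ consists of $n-N$ isolated vertices, and Theorem \ref{nerve} gives $n-N\leq m(U)\leq\binom N2$. Thus $2n\leq N(N+1)<(N+\frac12)^2$.
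\end{proof}

\begin{cor}\label{upper}
Let $k\geq2$, $d\geq4$, and let $\Delta\in\mathcal P(d,k)$ have $n$ vertices. Then
$$n-\alpha(\Delta)\geq(1-o(1))(k!\,n)^{1/k}\qquad\text{and}\qquad n-\alpha(\Delta)=\Omega\big(n^{1/\lfloor d/2\rfloor}\big).$$
\end{cor}

\begin{proof}
Let $I$ be a largest independent set. We may assume that $|I|\geq2$. Let $U$ consist of $V\setminus I$ and one vertex of $I$, and set $N=|U|=n-\alpha(\Delta)+1$. Since every vertex has at least $d$ neighbors, $N>d$. The complex $\Delta-U$ consists of $n-N$ isolated vertices. By Theorem \ref{nerve},
$$n-N\leq\sum_{j=2}^k\binom Nj=\frac{N^k}{k!}+O(N^{k-1})\qquad\text{and}\qquad n-N=O(N^{\lfloor d/2\rfloor}).$$
Both assertions follow.
\end{proof}

Theorem \ref{nerve} also gives the correct order of magnitude for higher homology.

\begin{prop}
Let $k\geq2$ and $0\leq i<\lfloor d/2\rfloor$, and set $e=\min\{k(i+1),\lfloor d/2\rfloor\}$. The maximum of $\widetilde\beta_i(\Delta-U)$, over all $\Delta\in\mathcal P(d,k)$ and all vertex sets $U$ with $d<|U|\leq N$, is $\Theta(N^e)$.
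\end{prop}

\begin{proof}
By Theorem \ref{nerve}, $\widetilde\beta_i(\Delta-U)$ is at most $\binom{m(U)}{i+1}=O(N^{k(i+1)})$, and it is also $O(N^{\lfloor d/2\rfloor})$.

For the lower bound, write $e=\ell_0+\dots+\ell_i$ with $1\leq\ell_j\leq k$, and let $s>d$. There is a sphere $\Delta_j\in\mathcal P(2\ell_j,k)$ with an independent set $I_j$ of size $s^{\ell_j}$ and with between $s$ and $2\ell_js$ other vertices. Indeed, take a cycle of length $2s$ if $\ell_j=1$, and use Proposition \ref{cycles} otherwise. Let $\Delta$ be the $(d-2e)$-fold suspension of $\Delta_0*\dots*\Delta_i$, and let $U$ be the complement of $I_0\cup\dots\cup I_i$. Then $d<|U|\leq2es+2d$ and $\Delta-U=I_0*\dots*I_i$. So $\widetilde\beta_i(\Delta-U)=\prod_j(s^{\ell_j}-1)$, which has order $s^e$.
\end{proof}

\begin{rem}\label{low}
The constant $\sqrt2$ in Corollary \ref{flagupper} is not attained when $d=4$ or $d=5$. Let $I$ be a largest independent set of $\Delta\in\mathcal P(d,2)$ and let $U$ be its complement. Set $\alpha=|I|$ and $N=|U|$. Let $E$ be the number of edges of $\Delta_U$, and let $D$ be the sum of the degrees of the vertices of $I$. No facet contains two vertices of $I$, and a flag $2$-sphere has at least six vertices.

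If $d=4$, then $\Delta$ has $(E+D)-(N+\alpha)$ facets, and $2D-4\alpha$ of them meet $I$. Since $D\geq6\alpha$, we get $E\geq3\alpha$. If $d=5$, then the Dehn-Sommerville relations show that $\Delta$ has $2(E+D)-6(N+\alpha)+12$ facets. A flag $3$-sphere with $p$ vertices has at least $3p$ edges and so at least $2p$ facets. Hence at least $2D$ facets meet $I$, and again $E\geq3\alpha$.

In both cases Theorem \ref{nerve} gives $\alpha\leq\binom N2-E$. So $4\alpha\leq\binom N2$, and $N\geq(2\sqrt2-o(1))\sqrt n$.
\end{rem}

\section{The main result}
To attain the first bound in Corollary \ref{upper}, we need a sphere in which almost every $k$-subset of the complement of the independent set is a missing face. We will start with $r$ tetrahedra, any $k$ of which span a face, place many vertices inside each of them, and subdivide the faces formed by $k$ of these vertices. The difficulty is that vertices from $k+1$ different tetrahedra form missing faces that are too large. These must be removed with a negligible number of additional vertices. We keep track of them as follows.

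Throughout this section, $r>k\geq2$.

\begin{defn}\label{admissible}
Let $\Delta$ be a polytopal $(4k-1)$-sphere, and let $V_1,\dots,V_r$ be pairwise disjoint sets of vertices, called \emph{blocks}. The blocks need not cover all the vertices. A \emph{rainbow set} is a set of $k+1$ vertices that lie in $k+1$ different blocks. We call $(\Delta;V_1,\dots,V_r)$ \emph{admissible} if
\begin{itemize}
  \item[(i)] every face of $\Delta$ meets at most $k$ blocks;
  \item[(ii)] every missing face of $\Delta$ with more than $k$ vertices is a rainbow set.
\end{itemize}
\end{defn}

\begin{lem}\label{start}
There is an admissible $(\Delta_0;T_1,\dots,T_r)$ such that $|T_i|=4$ for all $i$ and the union of any $k$ blocks is a face.
\end{lem}

\begin{proof}
Let $\Gamma$ be the boundary of the cyclic $4k$-polytope with vertices $1,\dots,4r$, and let $T_i=\{4i-3,4i-2,4i-1,4i\}$. By Gale's evenness condition \cite[Theorem 0.7]{ziegler}, the union of any $k$ of the sets $T_i$ is a facet of $\Gamma$. So the vertex sets that meet at most $k$ of the $T_i$ form a subcomplex $Y$ of $\Gamma$.

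Let $\Delta_0$ be obtained by subdividing all faces $\sigma\in\Gamma\setminus Y$ in order of decreasing dimension, and denote the new vertices by $z_\sigma$. By induction, when the faces in a family $\mathcal F$ have been subdivided, the faces of the current complex are the sets
$$\tau\cup\{z_{\sigma_1},\dots,z_{\sigma_t}\},\qquad t\geq0,\quad\tau\in\Gamma\setminus\mathcal F,\quad\sigma_j\in\mathcal F,\quad\tau\subset\sigma_1\subset\dots\subset\sigma_t.$$
At the end $\Gamma\setminus\mathcal F=Y$, which gives (i). The condition $\tau\subset\sigma_1\subset\dots\subset\sigma_t$ can be checked on pairs of vertices. So if $F$ is a missing face of $\Delta_0$ with at least three vertices, then the old vertices of $F$ do not form a face of $Y$. Thus $F$ contains a rainbow set. A rainbow set is not a face, so it equals $F$. This gives (ii).
\end{proof}

\begin{lem}\label{moves}
Let $(\Delta;V_1,\dots,V_r)$ be admissible, let $\sigma$ be a face with $2\leq|\sigma|\leq k$, and let $z$ be the new vertex of $\sd_\sigma\Delta$.
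\begin{itemize}
  \item[(a)] If $\sigma\subseteq V_i$, then $\sd_\sigma\Delta$ is admissible after $z$ is added to $V_i$.
  \item[(b)] If $\sigma$ meets at least two blocks, then $\sd_\sigma\Delta$ is admissible with the same blocks.
\end{itemize}
\end{lem}

\begin{proof}
In both cases, every block met by a new face $\tau\cup\{z\}$ is also met by the old face $\tau\cup\sigma$. So condition (i) is preserved.

Since $|\sigma|\leq k$, it is enough to check (ii) for a missing face $G\cup\{z\}$ of type (c) in Lemma \ref{missing} with $|G|\geq k$. Write $G=F\setminus\sigma$ as in that lemma. Then $|F|>k$, so $F$ is a rainbow set, $|G|=k$, and $F\cap\sigma$ consists of a single vertex $v$.

In case (a), $z$ lies in the block of $v$. So $G\cup\{z\}$ is a rainbow set.

In case (b), $\sigma$ contains a vertex $w$ that lies in a block other than that of $v$. Let $x$ be the vertex of $G$ in the block of $w$ if there is one, and any vertex of $G$ otherwise. Then $(G\setminus\{x\})\cup\{v,w\}$ meets $k+1$ blocks. By (i), $(G\setminus\{x\})\cup\sigma\notin\Delta$, contradicting the minimality of $G$. So no such missing face exists.
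\end{proof}

\begin{lem}\label{stages}
For every $s\geq1$ there are an admissible $(\Delta;V_1,\dots,V_r)$ and sets $M_i\subseteq V_i$ with $|M_i|=s^2$ such that
\begin{itemize}
  \item[(a)] each $M_i$ is an independent set;
  \item[(b)] any $k$ vertices taken from $k$ different sets $M_i$ form a face;
  \item[(c)] if $i<j$, then no vertex of $V_i\setminus M_i$ is adjacent to a vertex of $V_j$;
  \item[(d)] $\Delta$ has $rs^2+O(s)$ vertices, where the constant depends only on $r$ and $k$.
\end{itemize}
\end{lem}

\begin{proof}
Start with the sphere $\Delta_0$ of Lemma \ref{start} and the blocks $V_i=T_i$. We perform stages $i=1,\dots,r$ in this order. Stage $i$ changes only the block $V_i$. When it begins, $T_i$ is a face, as the claim below shows. Write $T_i=\{a,a',b,b'\}$. The stage has three steps.

\textbf{Step 1.} By repeated edge subdivisions, turn $\{a,a'\}$ into a path $a=a_0,a_1,\dots,a_{2s}=a'$, and turn $\{b,b'\}$ into a path $b=b_0,b_1,\dots,b_{2s}=b'$. Add the new vertices to $V_i$. Let $A_i$ be the set of the $4s+2$ vertices of these paths. The subcomplex induced on $A_i$ is the join of the two paths.

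\textbf{Step 2.} Subdivide the $s^2$ edges $\{a_p,b_q\}$ with $p$ and $q$ odd. Let $M_i$ be the set of new vertices, and add them to $V_i$. So $V_i=A_i\cup M_i$. The union of two of these edges is not a face, so $M_i$ is independent by Lemma \ref{independent}.

\textbf{Step 3.} Subdivide, in any order, all edges that join a vertex of $A_i$ to a vertex of $T_{i+1}\cup\dots\cup T_r$. The new vertices are not added to any block. There are at most $4r(4s+2)$ of them, because the later blocks still have only four vertices each.

\medskip
\noindent\textbf{\emph{Claim:}} Let $0\leq i\leq r$ and $S\subseteq\{1,\dots,r\}$ with $|S|\leq k$. Choose $v_j\in M_j$ for every $j\in S$ with $j\leq i$. After $i$ stages, the set
\begin{equation}\label{eq:face}
\{v_j:~j\in S,~j\leq i\}\cup\bigcup_{j\in S,\,j>i}T_j
\end{equation}
is a face.

\medskip
\noindent\emph{Proof of the claim:} For $i=0$ this is Lemma \ref{start}. Let $i>0$ and assume the claim for $i-1$. Taking $S=\{i\}$, we see that $T_i$ is a face, so stage $i$ can be performed. Every edge subdivided in stage $i$ meets $A_i$, while the set \eqref{eq:face} does not. If $i\notin S$, then this set is a face before the stage and remains one.

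Suppose that $i\in S$, and let $\rho$ be the set \eqref{eq:face} with $v_i$ removed. Before the stage, $\rho\cup T_i$ is a face. In other words, $\rho\cup\tau$ is a face for every face $\tau\subseteq V_i$. By the definition of stellar subdivision, this property is preserved when an edge inside $V_i$ is subdivided and the new vertex is added to $V_i$. So $\rho\cup\{v_i\}$ is a face after Step 2. It does not meet $A_i$, so it survives Step 3. This proves the claim.

\medskip
Let $\Delta$ be the sphere obtained after stage $r$. It is admissible, by Lemma \ref{moves}(a) for Steps 1 and 2 and by Lemma \ref{moves}(b) for Step 3. Subdivisions never create an edge between existing vertices, so (a) holds. Part (b) is the claim for $i=r$.

Let $i<j$ and $u\in A_i$. After stage $i$, the vertex $u$ has no neighbor in $V_j=T_j$. A vertex $z$ that is added to $V_j$ later comes from subdividing an edge $\sigma\subseteq V_j$, and it is adjacent to $u$ only if $\sigma\cup\{u\}$ was a face. By induction, $u$ never acquires a neighbor in $V_j$. This proves (c).

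Finally, $\Delta_0$ does not depend on $s$, and each stage adds $s^2$ vertices in Step 2 and at most $(4r+1)(4s+2)$ vertices in the other two steps. This proves (d).
\end{proof}

\begin{prop}\label{construction}
Let $d\geq4k$. There are integers $N_s=rs^2+O(s)$, where the constant depends only on $r$, $k$ and $d$, with the following property. For every $s\geq1$ and every integer $t$ with
$$\binom{r-1}{k}s^{2k}\leq t\leq\binom rk s^{2k},$$
there is a sphere in $\mathcal P(d,k)$ that has an independent set of size $t$ and exactly $N_s$ other vertices.
\end{prop}

\begin{proof}
By taking suspensions, we may assume that $d=4k$. Let $\Delta$, $V_i$ and $M_i$ be as in Lemma \ref{stages}, and let $N_s$ be the number of vertices of $\Delta$. Let $\mathcal M$ be the family of the $\binom rks^{2k}$ faces described in Lemma \ref{stages}(b). The union of two members of $\mathcal M$ either meets more than $k$ blocks or contains two vertices of the same $M_i$. So it is not a face.

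Exactly $\binom{r-1}ks^{2k}$ members of $\mathcal M$ are disjoint from $M_r$. Choose $t$ members of $\mathcal M$ that include all of these, and let $\Delta'$ be obtained by subdividing the chosen faces. By Lemma \ref{independent}, the $t$ new vertices are independent. By Lemma \ref{moves}(b), $(\Delta';V_1,\dots,V_r)$ is admissible.

Suppose that $\Delta'$ has a missing face $F$ with more than $k$ vertices. Then $F=\{x_1,\dots,x_{k+1}\}$ with $x_j\in V_{i_j}$ and $i_1<\dots<i_{k+1}$. Since $k\geq2$, each of $x_1,\dots,x_k$ is adjacent to $x_{k+1}$ in $\Delta'$, and hence in $\Delta$. By Lemma \ref{stages}(c), $x_j\in M_{i_j}$ for all $j\leq k$. So $\{x_1,\dots,x_k\}$ is a member of $\mathcal M$, and it is disjoint from $M_r$ because $i_k<r$. It has therefore been subdivided and is not a face of $\Delta'$. This contradicts the minimality of $F$. Hence $\Delta'\in\mathcal P(4k,k)$.
\end{proof}

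\begin{thm}\label{main}
Let $k\geq2$ and $d\geq4$, and set $\ell=\min\{k,\lfloor d/2\rfloor\}$. As $n\to\infty$,
\begin{itemize}
  \item[(a)] $\alpha_k(d,n)=n-\Theta(n^{1/\ell})$;
  \item[(b)] if $d\geq4k$, then $\alpha_k(d,n)=n-(1+o(1))(k!\,n)^{1/k}$.
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{upper} gives the required lower bounds on $n-\alpha_k(d,n)$ in both parts. Since $\mathcal P(d,\ell)\subseteq\mathcal P(d,k)$, Proposition \ref{cycles} gives the upper bound in (a).

Let $d\geq4k$ and fix $r>k$. Given $n$, let $s$ be the least integer with $\binom rks^{2k}\geq n$, and set $t=n-N_s$, where $N_s$ is as in Proposition \ref{construction}. Then $t\leq\binom rks^{2k}$. Since $N_s=O(s^2)$ and $k\geq2$, the ratio $t/s^{2k}$ tends to $\binom rk$. So $t\geq\binom{r-1}ks^{2k}$ for all large $n$. Proposition \ref{construction} now gives
$$n-\alpha_k(d,n)\leq N_s=\Big(r\binom rk^{-1/k}+o(1)\Big)n^{1/k}.$$
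This holds for every fixed $r>k$, and $r\binom rk^{-1/k}\to(k!)^{1/k}$ as $r\to\infty$. Part (b) follows.
\end{proof}

The case $k=2$ answers Problem \ref{prob} for polytopes.

\begin{cor}\label{flag}
For every $d\geq4$, the largest independence number of a flag $d$-polytope with $n$ vertices is $n-\Theta(\sqrt n)$. For every $d\geq8$, it is $n-(\sqrt2+o(1))\sqrt n$.
\end{cor}

By Remark \ref{low}, the second assertion fails for $d=4$ and $d=5$. We do not know whether it holds for $d=6$ and $d=7$.

\begin{exa}
Let $k=2$, $r=3$ and $d=8$. The construction starts from the cyclic $8$-polytope with $12$ vertices, in which $T_1\cup T_2$, $T_1\cup T_3$ and $T_2\cup T_3$ are facets. After the three stages, $M_1\cup M_2\cup M_3$ spans a complete tripartite graph with $3s^2$ vertices and $3s^4$ edges, and there are $O(s)$ other vertices. Every missing face with more than two vertices is a triangle that contains an edge between $M_1$ and $M_2$. Subdividing all $3s^4$ edges gives a flag $8$-polytope with $n=3s^4+3s^2+O(s)$ vertices and an independent set of size
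$$3s^4=n-(\sqrt3+o(1))\sqrt n.$$
For general $r$, the constant $\sqrt3$ is replaced by $\sqrt{2r/(r-1)}$, and the dimension is still $8$.
\end{exa}

\end{document}
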